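\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the KPZ scaling limit\\ for non-integrable spatial correlations}
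\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerolla, Hairer and Li proved that the weakly coupled KPZ equation in dimension $d\ge3$, driven by a noise whose spatial covariance decays like $|x|^{-\kappa}$ with $2<\kappa<d$, converges in probability at large scales to the additive stochastic heat equation. We give a short, self-contained proof of their theorem, with the same hypotheses and in the same topology. We apply the Gaussian Poincar\'e inequality to the difference between the nonlinear and the linear solution. The squared gradient of this difference is the polymer average of a centred function of two Brownian paths, and such averages vanish in the limit by Blumenthal's zero--one law.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this article is the behaviour over long times and large distances of the KPZ equation
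\begin{equation}\label{e:KPZ}
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\xi
\end{equation}
on $\R^d$, $d\ge3$, the standard continuum model of a randomly growing interface \cite{KPZ}. Suppose first that the Gaussian noise $\xi$ has short-range correlations and that $\beta>0$ is small. The fluctuations of $h$ are then described by the additive stochastic heat equation with space-time white noise, and the nonlinearity increases their variance \cite{MU,DGRZ,CNN}. See \cite{LZ} for the lattice analogue.

Slowly decaying correlations lead to a different picture. Following their work on nonlinear stochastic heat equations \cite{GHL25}, Gerolla, Hairer and Li \cite{GHL24} showed that such correlations survive in the limit, that the variance is unchanged, and that the convergence can be realised in probability. Their proof, which is the only one we know of, rests on a homogenisation theorem for the Green's function of the multiplicative stochastic heat equation. That theorem requires forward and backward stationary solutions, a duality relation justified through regularity structures, and estimates on Skorokhod integrals and Brownian bridge kernels. The proof given here needs none of these, and uses no result from \cite{GHL24,GHL25}.

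Our hypothesis on the noise is that of \cite{GHL24}.

\begin{assumption}\label{a:noise}
The noise $\xi$ is centred and Gaussian, with $\E[\xi(t,x)\xi(s,y)]=\delta(t-s)R(x-y)$ for a smooth positive definite function $R$. For some $\kappa\in(2,d)$ one has $|R(x)|\lesssim(1+|x|)^{-\kappa}$ and, for every $x\ne0$,
\[
R_\eps(x):=\eps^{-\kappa}R(x/\eps)\longrightarrow R_0(x):=|x|^{-\kappa}\qquad\text{as }\eps\to0 .
\]
\end{assumption}

Throughout the article we write
\[
\gamma=\tfrac\kappa2-1>0,\qquad \eta=\eps^{\gamma},
\]
and, for $\eps\in[0,1]$, we let $\xi^\eps$ be a Gaussian noise with covariance $\delta(t-s)R_\eps(x-y)$. If $h$ solves \eqref{e:KPZ} with initial condition $\eta h_0(\eps\,\cdot)$, then $h_\eps(t,x)=\eta^{-1}\bigl(h(t/\eps^2,x/\eps)-\frac12\beta^2R(0)t/\eps^2\bigr)$ solves
\begin{equation}\label{e:KPZeps}
\partial_t h_\eps=\tfrac12\Delta h_\eps+\tfrac\eta2\bigl(|\nabla h_\eps|^2-\beta^2R_\eps(0)\bigr)+\beta\xi^\eps,\qquad h_\eps(0,\cdot)=h_0 .
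\end{equation}
As usual, we take the Cole--Hopf solution of this equation.

\begin{definition}
A realisation of the noises $(\xi^\eps)_{\eps\in(0,1]}$ on a common probability space is a \emph{good coupling} if $\xi^\eps(\psi)$ converges in probability as $\eps\to0$ for every $\psi\in\C_c^\infty(\R^{1+d})$.
\end{definition}

The limits form a Gaussian noise with covariance $\delta(t-s)R_0(x-y)$, which we take as $\xi^0$. Let $\cU$ be the solution to
\[
\partial_t\cU=\tfrac12\Delta\cU+\beta\xi^0,\qquad \cU(0,\cdot)=h_0 .
\]
The following is \cite[Thm~1.3]{GHL24}, with convergence of moments added. The seminorm $\|\cdot\|_{\alpha;E}$ of the H\"older space $\C^\alpha(E)$ is recalled in Section~\ref{s:holder}.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:noise} hold, and let $p\ge1$ and $\alpha<1-\frac\kappa2$. There is $\beta_0=\beta_0(p,\alpha,d,R)>0$ such that, for each $\beta\in(0,\beta_0)$, there is a constant $c<0$ with the following property. For every $h_0\in\C_b(\R^d)$, every good coupling, all $0<T_0<T$ and every compact $E\subset\R^d$,
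\[
\lim_{\eps\to0}\E\int_{T_0}^T\bigl\|h_\eps(t)-\eps^{1-\frac\kappa2}c-\cU(t)\bigr\|_{\alpha;E}^p\,dt=0 .
\]
In particular, $h_\eps-\eps^{1-\frac\kappa2}c\to\cU$ in probability in $L^p([T_0,T],\C^\alpha(E))$.
\end{theorem}

The same method gives the companion result \cite[Thm~1.4]{GHL24} on the It\^o equation
\begin{equation}\label{e:SHE}
\partial_tu_\eps=\tfrac12\Delta u_\eps+\beta\eta\,u_\eps\xi^\eps,\qquad u_\eps(0,\cdot)=1 .
\end{equation}
Write $Z$ for the limit in law of $u_1(t,0)$ as $t\to\infty$ (see Proposition~\ref{p:mean}). For $\eps\in[0,1]$, write $\cV_\eps$ for the solution to $\partial_t\cV_\eps=\frac12\Delta\cV_\eps+\beta\xi^\eps$ started from $0$.

\begin{theorem}\label{t:Phi}
Let $R$, $p$ and $\alpha$ be as above, and let $\Phi\in\C^2(0,\infty)$ satisfy $|\Phi(z)|+|\Phi'(z)|+|\Phi''(z)|\lesssim z^a+z^{-a}$ for some $a>0$. If $\beta$ is small enough, then for every good coupling, every $T>0$ and every compact $E$,
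\[
\eps^{1-\frac\kappa2}\bigl(\Phi(u_\eps)-\E\Phi(u_\eps)\bigr)\longrightarrow\nu\,\cV_0,\qquad\nu=\E[Z\Phi'(Z)],
\]
in probability in $L^p([0,T],\C^\alpha(E))$.
\end{theorem}

Our main tool is an averaging theorem for the directed polymer associated with \eqref{e:SHE}. Let $\bP_x$ be the law of a Brownian motion $B$ started at $x$, let $\bP_{x,x'}=\bP_x\otimes\bP_{x'}$ be the law of an independent pair $(B,B')$, and denote the corresponding expectations by $\bE_x$ and $\bE_{x,x'}$. Given $t>0$ and $\eps\in(0,1]$, set
\begin{equation}\label{e:M}
M(B)=\exp\Bigl(\beta\eta\int_0^t\xi^\eps(ds,B_{t-s})-\tfrac12\beta^2\eta^2R_\eps(0)\,t\Bigr).
\end{equation}
Then $u_\eps(t,x)=\bE_xM(B)$. The polymer measures are the random probability measures on paths over $[0,t]$ given by
\[
\bQ^\eps_x[F]=\frac{\bE_x[M(B)F(B)]}{u_\eps(t,x)},\qquad \bQ^\eps_{x,x'}=\bQ^\eps_x\otimes\bQ^\eps_{x'} .
\]
We fix once and for all an exponent $q\in(1,d/\kappa)$, and write $\|\cdot\|_p$ for the $L^p$ norm with respect to the noise.

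\begin{theorem}\label{t:avg}
Let $p\ge1$ and let $\beta$ be small enough.
\begin{enumerate}
\item[(i)] One has $\|\bQ^\eps_{x,x'}[F]\|_p\lesssim\|F\|_{L^q(\bP_{x,x'})}$, uniformly in $\eps$, $t$, $x$, $x'$ and $F$.
\item[(ii)] Fix $t$, $x$ and $x'$. If $F_\eps\to F$ in $L^q(\bP_{x,x'})$ as $\eps\to0$, then $\|\bQ^\eps_{x,x'}[F_\eps]-\bE_{x,x'}F\|_p\to0$.
\end{enumerate}
\end{theorem}

Let us indicate how this is used. The Malliavin derivatives of $\eta^{-1}\log u_\eps(t,x)$ and of $\cV_\eps(t,x)$ are $\beta$ times the mean occupation measures of the path under $\bQ^\eps_x$ and under $\bP_x$ respectively. The squared norm of their difference, tested against a function $g$, is therefore
\[
\beta^2\iint g(x)g(x')\,\bQ^\eps_{x,x'}[\tilde L_\eps]\,dx\,dx',
\]
where $\tilde L_\eps$ is a centred version of $\int_0^tR_\eps(B_s-B'_s)\,ds$. Because $\kappa<d$, this functional converges in $L^q$. Theorem~\ref{t:avg} then shows that the derivative vanishes in the limit, and the Poincar\'e inequality shows that the fluctuations of the difference vanish too. Applied to $F=h_0(B_t)$, the same theorem deals with the initial condition. Applied to $F=R(B_t-B'_t)$, it produces the constant $c$.

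\begin{remark}
As in \cite{GHL24}, the constant is $c=\E\log Z$, and it depends on $\beta$. The statement in \cite{GHL24} also mentions an exponent $\sigma$, which does not enter its conclusion. We do not recover the homogenisation theorem \cite[Thm~1.5]{GHL24}, which is of independent interest, nor the algebraic rates in the intermediate estimates of that paper. Neither is part of Theorems~\ref{t:main} and~\ref{t:Phi}.
\end{remark}

\begin{remark}
Several of the ingredients have a history. Theorem~\ref{t:avg}(ii) is a form of the diffusivity of polymers in weak disorder \cite{IS,Bol,CY}, for which see \cite{COTX,CRW} in correlated environments. The idea that only a short initial piece of the path feels the environment is taken from \cite{CY,Lac}. We need a version with moment bounds for unbounded functionals, and prove it directly.

The Feynman--Kac formula is combined with Malliavin calculus in \cite{DGRZ}, and the derivative of $\log u_\eps$ is also the starting point of \cite{GHL24}. Bounding the error of a first-order approximation by a Poincar\'e inequality is familiar from stochastic homogenisation \cite{DGO}.

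Convexity of the logarithm of a partition function is the usual route to negative moments \cite{CH}. Our Lemma~\ref{l:moments} is a weaker and more elementary variant of the arguments based on Ehrhard's inequality in \cite{PV,LX,BNU}.
\end{remark}

\subsubsection*{Structure of the article}

Section~\ref{s:partition} sets up the Feynman--Kac representation and proves the a priori bounds. Theorem~\ref{t:avg} is proved in Section~\ref{s:avg}, and Theorems~\ref{t:main} and~\ref{t:Phi} in Section~\ref{s:main}.

\section{Analysis of the partition function}\label{s:partition}

\subsection{Notations and conventions}

The threshold implicit in ``$\beta$ small'' depends only on $d$, $R$, $q$ and the exponents in the statement at hand. Constants implicit in $\lesssim$ are uniform in $\eps$, $t$, $x$, $x'$ and the test function $g$, unless we say otherwise. Random fields are taken in jointly measurable versions, and $P_t$ denotes the heat semigroup.

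For a test function $g\in\C_c^\infty(\R^d)$ we write $g_x^\lambda=\lambda^{-d}g((\cdot-x)/\lambda)$ and
\[
J(g)=\iint|g(x)g(x')|\,|x-x'|^{-2\gamma}\,dx\,dx'.
\]
This is finite since $2\gamma<d$, and $J(g_x^\lambda)=\lambda^{-2\gamma}J(g)$. The pairing of $X(t,\cdot)$ with $g$ is denoted by $X(t;g)$.

We view $\xi^\eps$ as an isonormal process over the Hilbert space $\cH_\eps$ obtained by completing $\C_c^\infty(\R^{1+d})$ for the inner product $\iiint f(s,y)f'(s,y')R_\eps(y-y')\,dy\,dy'\,ds$. The Malliavin derivative $D$ and the spaces $\bD^{1,p}$ are as in \cite{Nua}, and always refer to $\xi^\eps$ alone. Apart from textbook stochastic calculus, we use two classical facts about Gaussian measures.

\begin{itemize}
\item \emph{The Poincar\'e inequality} \cite[Prop.~3.1]{NPR}. If $p\ge2$ is an even integer and $X\in\bD^{1,p}$, then
\begin{equation}\label{e:poincare}
\|X-\E X\|_p^2\le(p-1)\,\bigl\|\,\|DX\|_{\cH_\eps}^2\bigr\|_{p/2}.
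\end{equation}
\item \emph{Log-concavity} \cite{Pre}. If $\mu$ is the standard Gaussian measure on $\R^n$, $A$ and $A'$ are non-empty convex sets, and $\theta\in[0,1]$, then
\begin{equation}\label{e:logconcave}
\mu\bigl(\theta A+(1-\theta)A'\bigr)\ge\mu(A)^\theta\mu(A')^{1-\theta}.
\end{equation}
\end{itemize}

\subsection{The Feynman--Kac representation}

Fix $t>0$. To a continuous path $B$ we associate the measure $k_B(ds,dy)=\mathbf 1_{[0,t]}(s)\,ds\,\delta_{B_{t-s}}(dy)$. For $\eps>0$ the function $R_\eps$ is bounded and continuous, so $k_B$ is an element of $\cH_\eps$ which depends continuously on $B$, and
\[
\langle k_B,k_{B'}\rangle_{\cH_\eps}=L_\eps:=\int_0^tR_\eps(B_s-B'_s)\,ds .
\]
We use the last formula to define $L_0$ as well. The integral in \eqref{e:M} is by definition $\xi^\eps(k_B)$, so that $M(B)$ is the Wick exponential of $\beta\eta\,\xi^\eps(k_B)$. Consequently, for any paths $B^1,\dots,B^m$,
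\begin{equation}\label{e:replica}
\E\prod_{i=1}^mM(B^i)=e^{S_t},\qquad\text{where}\quad S_r=\beta^2\eta^2\sum_{i<j}\int_0^rR_\eps(B^i_s-B^j_s)\,ds .
\end{equation}

The Cole--Hopf transform $e^{\eta h_\eps}$ solves \eqref{e:SHE} with initial condition $e^{\eta h_0}$. By the Feynman--Kac formula \cite{BC}, it equals $\bE_x[M(B)e^{\eta h_0(B_t)}]$. (It\^o's formula for $M(B)$ and the Markov property of $B$ show that this expression is a mild solution. Uniqueness follows from Gr\"onwall's lemma, as $R_\eps$ is bounded.) Hence
\begin{equation}\label{e:FK}
h_\eps(t,x)=\eta^{-1}\log u_\eps(t,x)+\eta^{-1}\log\bQ^\eps_x\bigl[e^{\eta h_0(B_t)}\bigr].
\end{equation}
Since $\bE_xk_B$ is the heat kernel, we also have
\begin{equation}\label{e:V}
\cV_\eps(t,x)=\beta\,\xi^\eps(\bE_xk_B),\qquad D\cV_\eps(t,x)=\beta\,\bE_xk_B .
\end{equation}

\subsection{A priori bounds}

The next lemma is the only kernel estimate in the article.

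\begin{lemma}\label{l:kernel}
Uniformly in $\eps\in[0,1]$, $s>0$ and $x,x'\in\R^d$,
\begin{equation}\label{e:kernel}
\|R_\eps(B_s-B'_s)\|_{L^q(\bP_{x,x'})}\lesssim\bigl(\eps^2+s+|x-x'|^2\bigr)^{-\kappa/2}.
\end{equation}
If $x\ne x'$, then $\|L_\eps\|_{L^q(\bP_{x,x'})}\lesssim|x-x'|^{-2\gamma}$, and $L_\eps\to L_0$ in $L^q(\bP_{x,x'})$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $N$ be a standard Gaussian vector, let $z\in\R^d$, and put $\rho=(1+|z|)/2$. The density of $z+N$ is $\lesssim\rho^{-d}$ on the ball $\{|y|\le\rho\}$. Since $\kappa q<d$,
\[
\bE|z+N|^{-\kappa q}\lesssim\rho^{-d}\int_{|y|\le\rho}|y|^{-\kappa q}\,dy+\rho^{-\kappa q}\lesssim\rho^{-\kappa q}.
\]
By scaling, the $L^q$ norm of $|B_s-B'_s|^{-\kappa}$ is $\lesssim(s+|x-x'|^2)^{-\kappa/2}$. As $|R_\eps(y)|\lesssim\min(\eps^{-\kappa},|y|^{-\kappa})$, this gives \eqref{e:kernel}, and integrating in $s$ gives the bound on $L_\eps$. Finally, $\|L_\eps-L_0\|_{L^q}\le\int_0^t\|(R_\eps-R_0)(B_s-B'_s)\|_{L^q}\,ds$. This tends to $0$ by dominated convergence, applied first for fixed $s$ and then to the integral in $s$.
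\end{proof}

\begin{lemma}\label{l:khas}
Let $m\ge2$ and $b\ge1$. Let $B^1,\dots,B^m$ be independent Brownian motions, and set
\[
\bar S=\beta^2\eta^2\sum_{i<j}\int_0^\infty|R_\eps(B^i_s-B^j_s)|\,ds .
\]
For $\beta$ small, $\bE e^{b\bar S}\le1+C\beta^2\le2$, uniformly in $\eps\in(0,1]$ and in the starting points.
\end{lemma}

\begin{proof}
This is Khas'minskii's argument. Let $A=\eta^2\int_0^\infty|R_\eps(B_s-B'_s)|\,ds$. Since $\eta^2\int_0^\infty(\eps^2+s)^{-\kappa/2}ds=1/\gamma$, the bound \eqref{e:kernel} gives $\bE_{x,x'}A\le K$ with $K$ independent of $\eps$, $x$ and $x'$. Writing $A^n$ as $n!$ times a time-ordered integral and using the Markov property, we get $\bE_{x,x'}A^n\le n!\,K^n$. Thus $\bE_{x,x'}e^{\theta A}\le(1-\theta K)^{-1}$ for $0\le\theta<1/K$. H\"older's inequality over the $\binom m2$ pairs now yields $\bE e^{b\bar S}\le\bigl(1-\binom m2bK\beta^2\bigr)^{-1}$.
\end{proof}

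\begin{lemma}\label{l:moments}
Let $p\ge1$. For $\beta$ small, $\|u_\eps(t,x)\|_p+\|u_\eps(t,x)^{-1}\|_p\lesssim1$.
\end{lemma}

\begin{proof}
Write $u=u_\eps(t,x)$. By \eqref{e:replica}, $\E u^m=\bE e^{S_t}$ for $m$ paths started at $x$. Lemma~\ref{l:khas} therefore bounds the positive moments, and shows that $\operatorname{Var}u\lesssim\beta^2$.

For the negative moments, take an orthonormal basis $(e_i)$ of $\cH_\eps$, and set $G_i=\xi^\eps(e_i)$ and $a_i(B)=\beta\eta\langle k_B,e_i\rangle_{\cH_\eps}$. Then
\[
U_n:=\E[u\mid G_1,\dots,G_n]=\bE_x\exp\sum_{i\le n}\bigl(a_i(B)G_i-\tfrac12a_i(B)^2\bigr).
\]
By H\"older's inequality, $\log U_n$ is a convex function of $(G_1,\dots,G_n)\in\R^n$. The sets $A_j=\{U_n\le2\cdot4^{-j}\}\subset\R^n$ are therefore convex, and $\frac1jA_j+(1-\frac1j)A_0\subset A_1$ for $j\ge1$. Since $\E U_n=1$, Markov's inequality gives $\mu(A_0)\ge\frac12$, and Chebyshev's gives $\mu(A_1)\le4\operatorname{Var}u\lesssim\beta^2$. By \eqref{e:logconcave},
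\[
\mu(A_j)\le\bigl(2\mu(A_1)\bigr)^j\le(C\beta^2)^j .
\]
Hence $\E U_n^{-p}\le1+\sum_{j\ge0}4^{(j+1)p}(C\beta^2)^j\lesssim1$ as soon as $4^pC\beta^2\le\frac12$. Since $U_n\to u$ almost surely, Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{l:derivative}
Let $p\ge2$ and let $\Theta\in\C^1(0,\infty)$ satisfy $|\Theta(z)|+|\Theta'(z)|\lesssim z^a+z^{-a}$ for some $a>0$. For $\beta$ small and $u=u_\eps(t,x)$, one has $\Theta(u)\in\bD^{1,p}$ and
\[
D\Theta(u)=\beta\eta\,u\,\Theta'(u)\,\bQ^\eps_x[k_B].
\]
\end{lemma}

\begin{proof}
The Wick exponential $M(B)$ belongs to $\bD^{1,p}$, with a norm that does not depend on $B$, and $DM(B)=\beta\eta M(B)k_B$. Averaging over $B$ gives $Du=\beta\eta\,u\,\bQ^\eps_x[k_B]$. Take continuous, compactly supported cutoffs $0\le\chi_n\uparrow1$ on $(0,\infty)$, and apply the chain rule to $\Theta_n(z)=\Theta(1)+\int_1^z\chi_n\Theta'$. Since $\|k_B\|^2_{\cH_\eps}=tR_\eps(0)$ for every $B$, Lemma~\ref{l:moments} and dominated convergence show that $\Theta_n(u)$ and $D\Theta_n(u)$ converge in $L^p$. The claim follows because $D$ is closed.
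\end{proof}

The $\bD^{1,p}$ norm of $\Theta(u_\eps(t,x))$ does not depend on $x$, so $D$ commutes with integration against a test function.

\section{The main averaging theorem}\label{s:avg}

\begin{proof}[Proof of Theorem~\ref{t:avg}]
Set $Y=\bE_{x,x'}[M(B)M(B')F]$. By H\"older's inequality and Lemma~\ref{l:moments},
\begin{equation}\label{e:QY}
\|\bQ^\eps_{x,x'}[F]\|_p\le\|Y\|_{2p}\,\|u_\eps(t,x)^{-1}\|_{4p}\,\|u_\eps(t,x')^{-1}\|_{4p}\lesssim\|Y\|_{2p}.
\end{equation}
Fix an even integer $n\ge2p$. Take $n$ independent pairs $(B^{2i-1},B^{2i})$ of law $\bP_{x,x'}$, and write $F^{\otimes n}=\prod_{i\le n}F(B^{2i-1},B^{2i})$. Below, $\bE$ and $L^q$ refer to these paths. By \eqref{e:replica} with $m=2n$,
\begin{equation}\label{e:Yn}
\E Y^n=\bE\bigl[e^{S_t}F^{\otimes n}\bigr].
\end{equation}
(Fubini's theorem applies because $S_t$ is bounded for fixed $\eps$ and $t$.) Let $q'$ be the exponent conjugate to $q$. By Lemma~\ref{l:khas}, we may take $\beta$ so small that $\|e^{\bar S}\|_{L^{2q'}}\le2$. Since $|S_t|\le\bar S$ and the pairs are independent, H\"older's inequality gives $\E Y^n\le2\|F\|_{L^q}^n$. This proves (i).

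We turn to (ii). By (i) we may assume that $F_\eps=F$, and by subtracting a constant that $\bE_{x,x'}F=0$. For $\delta\in(0,t)$, let $\cG_\delta$ be the $\sigma$-algebra generated by the paths up to time $\delta$, and let $F_\delta=\bE_{x,x'}[F\mid\cG_\delta]$. Since $S_\delta$ is $\cG_\delta$-measurable, \eqref{e:Yn} can be written as
\[
\E Y^n=\bE\bigl[(e^{S_t}-e^{S_\delta})F^{\otimes n}\bigr]+\bE\bigl[e^{S_\delta}F_\delta^{\otimes n}\bigr]
\le\|e^{S_t}-e^{S_\delta}\|_{L^{q'}}\|F\|_{L^q}^n+2\|F_\delta\|_{L^q}^n .
\]
By \eqref{e:kernel}, $\bE|S_t-S_\delta|\lesssim\eta^2\delta^{-\gamma}$, which tends to $0$ with $\eps$. Hence $|e^{S_t}-e^{S_\delta}|\le e^{\bar S}|S_t-S_\delta|$ tends to $0$ in probability. It is also bounded in $L^{2q'}$, so it tends to $0$ in $L^{q'}$. Therefore
\[
\limsup_{\eps\to0}\E Y^n\le2\|F_\delta\|_{L^q}^n .
\]
Now let $\delta\to0$. By backward martingale convergence, $F_\delta$ converges in $L^q$ to the conditional expectation of $F$ given $\bigcap_{\delta>0}\cG_\delta$. This $\sigma$-algebra is trivial by Blumenthal's zero--one law, so the limit is $\bE_{x,x'}F=0$. In view of \eqref{e:QY}, this proves (ii).
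\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{Main convergence result}

We first compare the fluctuations of $\log u_\eps$ with the linear solution driven by the same noise.

\begin{proposition}\label{p:fluct}
Let $p\ge2$ be even, let $\beta$ be small, and set $X_\eps=\eta^{-1}(\log u_\eps-\E\log u_\eps)-\cV_\eps$. Then $\|X_\eps(t;g)\|_p^2\lesssim J(g)$. Moreover, $\|X_\eps(t;g)\|_p\to0$ as $\eps\to0$ for fixed $t$ and $g$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:derivative} and \eqref{e:V}, $DX_\eps(t,x)=\beta\,\bQ^\eps_x[k_B-\bE_xk_B]$. It follows that
\[
\|DX_\eps(t;g)\|_{\cH_\eps}^2=\beta^2\iint g(x)g(x')\,\bQ^\eps_{x,x'}[\tilde L_\eps]\,dx\,dx',
\]
where
\[
\tilde L_\eps=\langle k_B-\bE_xk_B,\;k_{B'}-\bE_{x'}k_{B'}\rangle_{\cH_\eps}
=L_\eps-\bE_{x,x'}[L_\eps\mid B]-\bE_{x,x'}[L_\eps\mid B']+\bE_{x,x'}L_\eps .
\]
As $X_\eps$ is centred, \eqref{e:poincare} and Minkowski's inequality give
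\begin{equation}\label{e:key}
\|X_\eps(t;g)\|_p^2\lesssim\iint|g(x)g(x')|\,\bigl\|\bQ^\eps_{x,x'}[\tilde L_\eps]\bigr\|_{p/2}\,dx\,dx'.
\end{equation}
Let $x\ne x'$. Conditional expectations are contractions on $L^q$. Lemma~\ref{l:kernel} thus shows that $\tilde L_\eps$ has $L^q(\bP_{x,x'})$ norm $\lesssim|x-x'|^{-2\gamma}$, and that it converges in this space. Its limit has mean zero, because each $\tilde L_\eps$ does. By Theorem~\ref{t:avg}, the last norm in \eqref{e:key} is $\lesssim|x-x'|^{-2\gamma}$ and tends to $0$. This gives the first claim, and the second follows by dominated convergence.
\end{proof}

Next we identify the mean. The It\^o computation below is classical for directed polymers, see for instance \cite{RT}.

\begin{proposition}\label{p:mean}
Let $\beta>0$ be small. As $t/\eps^2\to\infty$, $u_\eps(t,x)$ converges in law to a random variable $Z>0$. The constant $c=\E\log Z$ is strictly negative, and
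\[
0\le\E\log u_\eps(t,x)-c\lesssim\eta^2t^{-\gamma}.
\]
\end{proposition}

\begin{proof}
Set
\[
\hat M_t(B)=\exp\Bigl(\beta\int_0^t\xi(ds,B_s)-\tfrac12\beta^2R(0)t\Bigr),\qquad W_t=\bE_0\hat M_t(B).
\]
For fixed $t$, reversing time on $[0,t]$ preserves the law of $\xi$ and turns $\hat M_t$ into the weight \eqref{e:M} with $\eps=1$. Combining this with diffusive scaling, we see that $u_\eps(t,x)$ has the law of $W_{t/\eps^2}$.

Each $\hat M(B)$ is an exponential martingale. By the stochastic Fubini theorem, $W$ is a continuous positive martingale with
\[
d[W]_t=\beta^2W_t^2\,O_t\,dt,\qquad O_t=W_t^{-2}\,\bE_{0,0}\bigl[\hat M_t(B)\hat M_t(B')R(B_t-B'_t)\bigr].
\]
Since $R$ is positive definite, $0\le O_t\le R(0)$. The martingale part of $\log W$ thus has mean zero, and It\^o's formula gives
\[
\E\log W_t=-\frac{\beta^2}2\int_0^t\E O_s\,ds .
\]
By time reversal again, $O_t$ has the law of $\bQ^1_{0,0}[R(B_t-B'_t)]$. Theorem~\ref{t:avg}(i) and \eqref{e:kernel} then yield $\E O_t\lesssim(1+t)^{-\kappa/2}$. Hence $c:=-\frac{\beta^2}2\int_0^\infty\E O_s\,ds$ is finite, and $0\le\E\log W_t-c\lesssim t^{-\gamma}$. Replacing $t$ by $t/\eps^2$ gives the stated bound.

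Theorem~\ref{t:avg}(i) also gives $|\E O_t-R(0)|\lesssim\|R(B_t-B'_t)-R(0)\|_{L^q(\bP_{0,0})}$, which tends to $0$ as $t\to0$. Since $R(0)>0$, we conclude that $c<0$. Finally, the positive martingale $W$ has an almost sure limit $Z$. By Lemma~\ref{l:moments}, $Z>0$ and $(\log W_t)_{t\ge0}$ is uniformly integrable, so $c=\E\log Z$.
\end{proof}

The coupling enters only through the linear equation.

\begin{lemma}\label{l:linear}
Let $p\ge1$. Uniformly in $\eps\in[0,1]$, one has $\|\cV_\eps(t;g)\|_p^2\lesssim J(g)$. For a good coupling and fixed $t$ and $g$, $\|\cV_\eps(t;g)-\cV_0(t;g)\|_p\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We have $\cV_\eps(t;g)=\beta\xi^\eps(\psi)$ with $\psi(s,y)=\mathbf 1_{[0,t]}(s)P_{t-s}g(y)$. This is a centred Gaussian variable of variance $\beta^2\iint g(x)g(x')\,\bE_{x,x'}L_\eps\,dx\,dx'$, so the first claim follows from Lemma~\ref{l:kernel}.

Since $|R_\eps|\lesssim R_0\in L^1+L^\infty$, Young's inequality gives, for any $f$ and uniformly in $\eps\in[0,1]$,
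\[
\E\,\xi^\eps(f)^2\lesssim\int_\R\bigl(\|f(s,\cdot)\|_{L^1}^2+\|f(s,\cdot)\|_{L^2}^2\bigr)\,ds .
\]
The function $\psi$ can be approximated in this norm by elements of $\C_c^\infty(\R^{1+d})$, so $\xi^\eps(\psi)\to\xi^0(\psi)$ in probability. All moments being bounded, the convergence holds in $L^p$.
\end{proof}

\subsection{Convergence in H\"older spaces}\label{s:holder}

Let $\alpha<0$ and $r=\lceil-\alpha\rceil$. For a distribution $\zeta$ and a compact set $E$, the H\"older seminorm is
\[
\|\zeta\|_{\alpha;E}=\sup_g\,\sup_{\lambda\in(0,1)}\,\sup_{x\in E}\,\lambda^{-\alpha}|\zeta(g_x^\lambda)|,
\]
where $g$ ranges over smooth functions supported in the unit ball with $\|g\|_{\C^r}\le1$.

\begin{definition}
Fix $p\ge2$ and a bounded interval $I$. A family of random distributions $(X_\eps(t))_{t\in I}$ is \emph{negligible} if, for every $g\in\C_c^\infty(\R^d)$,
\begin{enumerate}
\item[(a)] $\lambda^\gamma\|X_\eps(t;g_x^\lambda)\|_p$ is bounded uniformly in $\eps,\lambda\in(0,1]$, $t\in I$ and $x\in\R^d$;
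\item[(b)] $\|X_\eps(t;g)\|_p\to0$ as $\eps\to0$, for every $t\in I$.
\end{enumerate}
\end{definition}

Sums of negligible families are negligible. Condition (a) holds if $\|X_\eps(t;g)\|_p^2\lesssim J(g)$, and also if $X_\eps$ is a uniformly bounded function.

The next lemma is a standard consequence of Besov embedding. We include a proof, using a telescoping argument of the kind found in \cite{CZ}.

\begin{lemma}\label{l:holder}
If $X_\eps$ is negligible and $\alpha+\gamma+\frac dp<0$, then $\E\int_I\|X_\eps(t)\|_{\alpha;E}^p\,dt\to0$ for every compact $E$.
\end{lemma}

\begin{proof}
Choose a smooth $\varphi$, supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,r-1$. Set $\varphi_n=2^{nd}\varphi(2^n\cdot)$, and let $E'$ be the closed $2$-neighbourhood of $E$. We claim that, for every distribution $\zeta$,
\begin{equation}\label{e:besov}
\|\zeta\|_{\alpha;E}\lesssim\sum_{n\ge0}2^{n(\alpha+d/p)}a_n,\qquad a_n=\Bigl(\int_{E'}|\zeta(\varphi_n(\cdot-y))|^p\,dy\Bigr)^{1/p}.
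\end{equation}
Let $f=g_x^\lambda$ be as in the definition of the seminorm, with $2^{-m-1}<\lambda\le2^{-m}$. Since $\varphi_n*\varphi_n*f\to f$ in $\C_c^\infty$,
\[
f=\varphi_m*(\varphi_m*f)+\sum_{n\ge m}(\varphi_{n+1}+\varphi_n)*f_n,\qquad f_n=(\varphi_{n+1}-\varphi_n)*f .
\]
The functions $\varphi_m*f$ and $f_n$ are supported within distance $2^{1-m}$ of $x$, and $|\varphi_m*f|\lesssim2^{md}$. As $\varphi_{n+1}-\varphi_n$ annihilates polynomials of degree less than $r$, Taylor's formula gives $|f_n|\lesssim2^{md}2^{-(n-m)r}$. By H\"older's inequality,
\[
\lambda^{-\alpha}|\zeta(f)|\lesssim2^{m(\alpha+d/p)}\sum_{n\ge m}2^{-(n-m)r}a_n .
\]
Since $r+\alpha\ge0$, this implies \eqref{e:besov}.

Apply \eqref{e:besov} to $\zeta=X_\eps(t)$ and take the norm in $L^p(\Omega\times I)$. By (a), the $n$th term is at most a constant times $2^{n(\alpha+\gamma+d/p)}$, which is summable. By (a), (b) and bounded convergence in $(t,y)$, each term tends to $0$. Hence so does the sum.
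\end{proof}

\subsection{Proof of the main results}

Both theorems become stronger as $p$ increases. We may therefore assume that $p$ is even and that $\alpha+\gamma+\frac dp<0$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\cU(t)=P_th_0+\cV_0(t)$, the identity \eqref{e:FK} gives
\[
h_\eps-\eta^{-1}c-\cU=X_\eps+(\cV_\eps-\cV_0)+\eta^{-1}(\E\log u_\eps-c)+H_\eps ,
\]
where $X_\eps$ is as in Proposition~\ref{p:fluct} and
\[
H_\eps(t,x)=\eta^{-1}\log\bQ^\eps_x\bigl[e^{\eta h_0(B_t)}\bigr]-\bE_xh_0(B_t).
\]
By Lemma~\ref{l:holder}, it suffices to show that the four terms are negligible on $[T_0,T]$.

The first is negligible by Proposition~\ref{p:fluct}, and the second by Lemma~\ref{l:linear}. The third is $\lesssim\eta\,T_0^{-\gamma}$ by Proposition~\ref{p:mean}. For the fourth, note that $|H_\eps|\le2\|h_0\|_\infty$. Since $h_0$ is bounded, Taylor's formula gives
\[
H_\eps(t,x)=\bQ^\eps_x[h_0(B_t)]-\bE_xh_0(B_t)+O(\eta),
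\]
with a deterministic bound on the error. By Theorem~\ref{t:avg}(ii) with $F=h_0(B_t)$, we get $\|H_\eps(t,x)\|_p\to0$ for every $(t,x)$. Condition (b) follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Phi}]
Let $\Psi(z)=z\Phi'(z)$ and $X^\Phi_\eps=\eta^{-1}(\Phi(u_\eps)-\E\Phi(u_\eps))-\nu\cV_\eps$. By Lemmas~\ref{l:linear} and~\ref{l:holder}, it suffices to show that $X^\Phi_\eps$ is negligible on $(0,T]$. We abbreviate $u_x=u_\eps(t,x)$.

For $\Theta\in\{\Phi,\Psi\}$, Lemma~\ref{l:derivative} gives
\[
\langle D\Theta(u_x),D\Theta(u_{x'})\rangle_{\cH_\eps}=\beta^2\eta^2\,u_x\Theta'(u_x)\,u_{x'}\Theta'(u_{x'})\,\bQ^\eps_{x,x'}[L_\eps].
\]
By H\"older's inequality, Lemmas~\ref{l:kernel} and~\ref{l:moments}, and Theorem~\ref{t:avg}(i), the $L^p$ norm of this expression is $\lesssim\eta^2|x-x'|^{-2\gamma}$. It then follows from \eqref{e:poincare} that
\begin{equation}\label{e:Theta}
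\Bigl\|\int g(x)\bigl(\Theta(u_x)-\E\Theta(u_x)\bigr)\,dx\Bigr\|_{2p}^2\lesssim\eta^2J(g).
\end{equation}
Taking $\Theta=\Phi$ and using Lemma~\ref{l:linear}, we obtain $\|X^\Phi_\eps(t;g)\|_{2p}^2\lesssim J(g)$. This proves (a), and reduces (b) to convergence in $L^2$.

Fix $t>0$ and write
\[
\beta^{-1}DX^\Phi_\eps(t,x)=\Psi(u_x)\,\bQ^\eps_x[k_B-\bE_xk_B]+(\Psi(u_x)-\nu)\,\bE_xk_B .
\]
With $C_\eps(x,x')=\E[(\Psi(u_x)-\nu)(\Psi(u_{x'})-\nu)]$, the Poincar\'e inequality yields
\begin{align*}
\|X^\Phi_\eps(t;g)\|_2^2\lesssim{}&\iint g(x)g(x')\,\E\bigl[\Psi(u_x)\Psi(u_{x'})\,\bQ^\eps_{x,x'}[\tilde L_\eps]\bigr]\,dx\,dx'\\
&+\iint g(x)g(x')\,C_\eps(x,x')\,\bE_{x,x'}L_\eps\,dx\,dx'.
\end{align*}
The first integral tends to $0$ by H\"older's inequality, Lemma~\ref{l:moments} and the argument following \eqref{e:key}.

For the second, Lemma~\ref{l:moments} shows that $C_\eps$ is uniformly bounded and, together with Proposition~\ref{p:mean}, that $\E\Psi(u_x)\to\nu$. By \eqref{e:Theta} with $\Theta=\Psi$, the integral of $C_\eps$ against $g_1(x)g_2(x')$ therefore tends to $0$ for all test functions $g_1$ and $g_2$. Such products span a dense subspace of $L^1(\R^{2d})$, so $C_\eps\to0$ weakly-$*$ in $L^\infty(\R^{2d})$. On the other hand, $g(x)g(x')\bE_{x,x'}L_\eps$ converges in $L^1(\R^{2d})$ by Lemma~\ref{l:kernel}. The second integral thus tends to $0$ as well.
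\end{proof}

\end{document}
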